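\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S}
\newcommand{\cK}{\mathcal K}
\newcommand{\cS}{\mathcal S}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\clir}{clir}
\DeclareMathOperator{\relint}{relint}

\title[Right angles in spaces of polytopes]{Right angles in the space of polytopes with fixed facet normals: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fillastre and Izmestiev used mixed volumes to define a piecewise hyperbolic metric on the space of polytopes with given facet normals, and proved that certain boundary facets of this space meet at right angles.

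We give a short proof of their theorem. Once a suitable vertex is placed at the origin, a comparison of two signs replaces the theory of Gale diagrams and chamber fans. The proof needs the size assumption for only one of the two circuits involved, and it shows that the metric is a warped product near the corresponding facet. An appendix derives the signature of the quadratic forms from basic formulas for mixed volumes.
\end{abstract}

\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section*{Introduction}
\subsection*{Motivation}
Following an idea of Thurston \cite{Thu98}, Bavard and Ghys \cite{BG92} showed that convex polygons of unit area with given edge directions form, up to translation, a hyperbolic polyhedron. Facets of this polyhedron that correspond to non-adjacent edges are orthogonal.

Fillastre and Izmestiev \cite{FI17} carried the construction over to $d$-dimensional polytopes with a given set $V$ of facet normals, with a mixed volume $\vol(P,P,\cK)$ in place of the area. Each combinatorial type now contributes its own hyperbolic polyhedron, and these are glued to a space $M_\cK(V)$. Their main theorem on the geometry of this space \cite[Theorem 3.1]{FI17} extends the orthogonality found by Bavard and Ghys to boundary facets defined by hyperbolic circuits with $d+1$ elements.

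The purpose of this note is to give a simpler proof of that theorem. We obtain it in a stronger form, Theorem \ref{thm:Main}, where one of the two circuits may have any size.

\subsection*{Outline of the paper}
The difficulty is that the hypothesis speaks about faces of the cone of all support vectors, whereas the metric is computed from the polytopes themselves. In \cite{FI17} the passage from one to the other goes through Gale duality, the description of that cone as a $2$-core, its chamber decomposition, and two lemmas on its faces of codimension $1$ and $2$. The outcome is a pair of independent vertex truncations.

We look at only one vertex and put it at the origin. The remaining support numbers become coordinates, and they are non-negative on the first boundary facet. If one of them vanished along the ridge, it would define the second facet, but with the wrong sign. This is Lemma \ref{lem:Sign}, and it is all we need to know about the second circuit.

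In Section \ref{sec:MixVol} we cut the vertex off at depth $t$ and see that the mixed volume drops by $ct^2$. Thus the $t$-axis is normal to the first facet. It is parallel to the second one, and the theorem follows in Section \ref{sec:Hyp}.

As in \cite{FI17}, the theorem applies whenever the quadratic forms have Lorentzian signature. For three families of forms this signature is deduced there from the Alexandrov--Fenchel inequality and from equality theorems of Kubota and Schneider. Appendix \ref{sec:App} treats all three families without assuming these results. No lemma of \cite{FI17} is assumed anywhere in this note.

\subsection*{Related work}
The idea of applying the valuation property to a cut-off simplex is taken from \cite{FI17}, where it generalizes an argument of \cite{BG92}. What we add is Lemma \ref{lem:Sign}, the reduction to a single truncation, and its consequences. Type cones go back to McMullen \cite{McM73}.

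The appendix is assembled from known ideas. Its induction is the Bochner argument of Shenfeld and van Handel \cite{SvH19}; other short proofs of the Alexandrov--Fenchel inequality are in \cite{CKMS19,BL23}. Studying the kernel by means of mixed area measures is classical, see \cite[Sections 7.4 and 7.6]{Sch14}. The form defined by the ball is investigated further in \cite{FI17b,DF18}. Far more general descriptions of the equality cases are given in \cite{SvH23} and in the recent preprint \cite{XZ26}; we do not need them.

\section{Polytopes with fixed facet normals}
\label{sec:Pol}
\subsection{Type cones and circuits}
This subsection recalls the standard setting. Let $V=(v_1,\ldots,v_n)$ be distinct unit vectors that positively span $\R^d$, $d\ge2$. For $h\in\R^n$ put
\begin{align*}
P(h)&:=\{x\in\R^d\mid \langle v_i,x\rangle\le h_i\text{ for all }i\},\\
F_i(h)&:=\{x\in P(h)\mid\langle v_i,x\rangle=h_i\}.
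\end{align*}
Translating $P(h)$ by $x$ adds $Vx:=(\langle v_i,x\rangle)_i$ to $h$. We therefore work in $\R^n/\im V$ and define
\[
D:=\{h\mid F_i(h)\ne\varnothing\text{ for all }i\}/\im V.
\]
If $\Delta$ is the normal fan of a $d$-polytope with facet normals $V$, then its \emph{type cone} $T(\Delta)\subset D$ consists of those $h$ for which $P(h)$ has normal fan $\Delta$.

The cone $D$ is closed, and it is convex because $F_i(h)+F_i(h')\subset F_i(h+h')$. If $x\in F_i(h)$, then $x+\eps v_i$ satisfies the $i$-th inequality of $P(h+(\eps,\ldots,\eps))$ with equality and the others strictly. So the open set of $d$-polytopes with $n$ facets is dense in $D$. Since every solvable irredundant system also belongs to $D$, this cone is the closed irredundancy domain $\clir(V)$ of \cite{FI17}.

Outside of finitely many hyperplanes, $P(h)$ is simple, that is, its fan $\Delta$ is simplicial. In this case $T(\Delta)$ is given by strict linear inequalities: each vertex, a linear function of $h$, must satisfy the $n-d$ remaining constraints strictly. Thus $D$ is a polyhedral cone of dimension $n-d$, tiled by the cones $\cl T(\Delta)$ with $\Delta$ simplicial.

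\begin{dfn}
A \emph{hyperbolic circuit} with \emph{positive index} $p$ is a set $C=\{p\}\sqcup I$ such that the vectors $v_i$, $i\in I$, are linearly independent and $v_p=\sum_{i\in I}\lambda_iv_i$ with all $\lambda_i>0$. We put
\[
f_C(h):=\sum_{i\in I}\lambda_ih_i-h_p,\qquad D^C:=D\cap\{f_C=0\}.
\]
\end{dfn}

The function $f_C$ vanishes on $\im V$. It is non-negative on $D$, since for $x\in F_p(h)$ we have $h_p=\sum\lambda_i\langle v_i,x\rangle\le\sum\lambda_ih_i$. Hence $D^C$ is a face of $D$.

\subsection{Moving a vertex to the origin}
\label{sec:Coord}
Fix a hyperbolic circuit $C=\{p\}\sqcup I$ such that $|C|=d+1$ and $D^C$ is a facet of $D$. As $(v_i)_{i\in I}$ is a basis, every class modulo $\im V$ has a unique representative with $h_i=0$ for all $i\in I$. Its other entries give linear coordinates
\[
y=(y_j)_{j\notin C}:=(h_j)_{j\notin C},\qquad t:=-h_p=f_C(h),
\]
and we write $P(y,t)$ for $P(h)$. This polytope lies in the simplicial cone
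\[
Q:=\{x\mid\langle v_i,x\rangle\le0\text{ for all }i\in I\},
\]
and $\langle v_p,x\rangle<0$ on $Q\setminus\{0\}$. So for $(y,0)\in D^C$ the non-empty face $F_p$ can only be $\{0\}$. In particular $0\in P(y,0)$, which means that
\begin{equation}
\label{eqn:NonNeg}
y_j\ge0\quad\text{on }D^C\text{ for all }j\notin C.
\end{equation}

\begin{lem}
\label{lem:Sign}
Let $C'$ be a hyperbolic circuit with positive index $p'$ such that $p\notin C'$, $p'\notin C$, and $R:=D^C\cap D^{C'}$ has codimension $2$ in $D$. Then all $y_j$ are positive on $\relint R$.
\end{lem}
\begin{proof}
Suppose that $y_j$ vanishes at a point of $\relint R$. By \eqref{eqn:NonNeg} it vanishes on all of $R$, so that $R$ spans the subspace $\{t=y_j=0\}$. The function $f_{C'}$ vanishes on $R$ and, as $p\notin C'$, does not involve $t$. Hence it is a multiple of $y_j$. As $p'\notin C$, it contains the term $-y_{p'}$, and therefore $f_{C'}=-y_j$. But both $f_{C'}$ and $y_j$ are non-negative on $D^C$. Thus $f_{C'}$ vanishes on $D^C$, and $R=D^C$ has codimension $1$, a contradiction.
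\end{proof}

\subsection{An example}
\label{sec:Exl}
Let $V\subset\R^3$ consist of $\pm e_1,\pm e_2,\pm e_3$ and
\[
v_p=(e_1+e_2+e_3)/\sqrt3,\qquad v_{p'}=(-e_1-e_2)/\sqrt2.
\]
These two relations define circuits $C$ and $C'$ with $4$ and $3$ elements. Let $\alpha,\beta,\gamma>0$ be the support numbers of $-e_1,-e_2,-e_3$, and let $s=\sqrt2f_{C'}$. For small $s,t\ge0$ the polytope is an $\alpha\times\beta\times\gamma$ box with one vertex and one edge cut off. The facets $t=0$ and $s=0$ of the $5$-dimensional cone $D$ meet along the $3$-dimensional cone $R$ of boxes.

\section{Mixed volumes}
\label{sec:MixVol}
\subsection{The quadratic forms}
Fix convex bodies $\cK=(K_1,\ldots,K_{d-2})$. For a non-empty compact convex set $A$ let
\[
\Phi(A):=\vol(A,A,\cK)
\]
be the mixed volume, that is, $2/d!$ times the coefficient of $s_1\cdots s_{d-2}$ in the polynomial $\vol(A+L)$, where $L=\sum s_iK_i$. It is non-negative, monotone, translation invariant, and homogeneous of degree $2$ in $A$, see \cite[Section 5.1]{Sch14}. If $A\cup A'$ is convex, then
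\begin{equation}
\label{eqn:Val}
\Phi(A\cup A')+\Phi(A\cap A')=\Phi(A)+\Phi(A').
\end{equation}
Indeed, every segment from $A$ to $A'$ meets $A\cap A'$. Hence $A+L$ and $A'+L$ have intersection $(A\cap A')+L$. Their union is $(A\cup A')+L$, and it remains to take volumes.

Within a type cone, addition of support numbers is Minkowski addition. Since mixed volumes are multilinear, there is a quadratic form $q_\Delta$ on the linear span of $T(\Delta)$ such that
\[
q_\Delta(h)=\Phi(P(h))\quad\text{for }h\in\cl T(\Delta).
\]
We call a form \emph{Lorentzian} if its signature is $(+,-,\ldots,-)$. The next theorem covers Corollaries 2.9, 2.11 and 2.12 of \cite{FI17} and is proved in Appendix \ref{sec:App}. It supplies examples for Theorem \ref{thm:Main} and is not used in its proof.

\begin{thm}
\label{thm:Signature}
If all $K_i$ are $d$-dimensional, then every form $q_\Delta$ has positive index $1$. It is Lorentzian in each of the following cases.
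\begin{enumerate}
\item[(a)] All $K_i$ are equal to the unit ball $B$.
\item[(b)] The $K_i$ are simple polytopes with a common normal fan $\Delta_0$, and each vector of $V$ lies in a $2$-dimensional cone of $\Delta_0$.
\item[(c)] $d=3$, and $K_1$ is a polytope with facet normals $V$.
\end{enumerate}
\end{thm}

\subsection{Cutting off the vertex}
We return to the coordinates of Section \ref{sec:Coord}. Consider the simplex $\Sigma:=\{x\in Q\mid\langle v_p,x\rangle\ge-1\}$ and its facet $G$ opposite to the origin, and put $c:=\Phi(\Sigma)-\Phi(G)$.

\begin{lem}
\label{lem:Cut}
Let $a\in D^C$ be a point at which all $y_j$ are positive, and let $\Delta$ be a simplicial fan with $a\in\cl T(\Delta)$. Then near $a$ the cone $\cl T(\Delta)$ coincides with $Y\times[0,\infty)$, where $Y:=\{y\mid(y,0)\in\cl T(\Delta)\}$, and
\begin{equation}
\label{eqn:Split}
q_\Delta(y,t)=q_\Delta(y,0)-ct^2\quad\text{for all }y,t.
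\end{equation}
\end{lem}
\begin{proof}
There is $\eps>0$ such that, for all $y$ close to $y(a)$, the simplex $\eps\Sigma$ satisfies $\langle v_j,x\rangle<y_j$ for every $j\notin C$. For these $y$ and $0<t<\eps$ we have
\[
P(y,t)\cup t\Sigma=P(y,0),\qquad P(y,t)\cap t\Sigma=tG.
\]
The vertices of $P(y,t)$ are the non-zero vertices of $P(y,0)$ and the vertices of $tG$. Their normal cones do not depend on $t$, which proves the first claim.

By \eqref{eqn:Val} and homogeneity, $\Phi(P(y,t))=\Phi(P(y,0))-ct^2$. Thus $\partial q_\Delta/\partial t=-2ct$ on a non-empty open set, and hence everywhere.
\end{proof}

\section{Hyperbolic geometry}
\label{sec:Hyp}
\subsection{The space $M_\cK(V)$}
Assume that $q_\Delta$ is Lorentzian for every simplicial $\Delta$. Then $\Phi\not\equiv0$, so by monotonicity $\Phi$ is positive on all $d$-dimensional bodies. The sets
\[
H(\Delta):=\cl T(\Delta)\cap\{q_\Delta=1\}
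\]
are convex polyhedra in the hyperboloid model of hyperbolic space. Their union $M_\cK(V)=\{h\in D\mid\Phi(P(h))=1\}$ is the piecewise hyperbolic space of \cite{FI17}.

A codimension $2$ face $R$ of $D$ is covered by its \emph{cells}, by which we mean the intersections $R\cap\cl T(\Delta)$ of the same dimension as $R$. The dihedral angle of $M_\cK(V)$ along a cell is the sum of the dihedral angles of the polyhedra $H(\Delta)$ around that cell. A priori it depends on the cell.

\subsection{Right angles at the boundary}
With the additional assumption $|C'|=d+1$, the following is \cite[Theorem 3.1]{FI17}.

\begin{thm}
\label{thm:Main}
Let $C$ and $C'$ be hyperbolic circuits with positive indices $p\notin C'$ and $p'\notin C$, and let $|C|=d+1$. Suppose that $D^C$ and $D^{C'}$ are facets of $D$ whose intersection $R$ has codimension $2$. Then the dihedral angle of $M_\cK(V)$ is $\pi/2$ everywhere along $R$.
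\end{thm}
\begin{proof}
Take any cell $R\cap\cl T(\Delta)$, with $\Delta$ simplicial, and a point $a$ in its relative interior. Then $a\in\relint R$, so Lemma \ref{lem:Sign} allows us to apply Lemma \ref{lem:Cut} at $a$.

The function $f_{C'}$ depends on $y$ only. The convex cone $Y$ is full-dimensional, lies in the half-space $f_{C'}\ge0$, and contains a neighborhood of $y(a)$ in the hyperplane $f_{C'}=0$. Hence it coincides with this half-space near $y(a)$. Therefore
\[
\cl T(\Delta)=\{t\ge0,\ f_{C'}\ge0\}=D\quad\text{near }a,
\]
and the whole dihedral angle is measured by the single form $q_\Delta$. By \eqref{eqn:Split}, the $t$-axis is the normal line to the hyperplane $t=0$. It lies in the hyperplane $f_{C'}=0$, so the two hyperplanes are orthogonal.
\end{proof}

Fillastre and Izmestiev conjecture that the boundary facets of $M_\cK(V)$ are orthogonal to the singular strata \cite[Section 3.5]{FI17}. Lemma \ref{lem:Cut} confirms this in the relative interior of the facets considered here. We make no claim about the other facets.

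\begin{cor}
Let $C$ be a hyperbolic circuit such that $|C|=d+1$ and $D^C$ is a facet. Near each of its points in $\relint D^C$, the space $M_\cK(V)$ is a warped product with the metric $dr^2+\cosh^2r\cdot g$, $r\ge0$, where $g$ is the piecewise hyperbolic metric of the facet. Locally, every $H(\Delta)$ is a union of $r$-lines.
\end{cor}
\begin{proof}
Since $D^C$ is full-dimensional in the $y$-space, \eqref{eqn:NonNeg} is strict on $\relint D^C$, and Lemma \ref{lem:Cut} applies. The $t$-axis is orthogonal to a positive vector of a Lorentzian form, so $c>0$. Substitute $t=\sinh r/\sqrt c$ and $y=z\cosh r$. As $c$ does not depend on $\Delta$, neither does this substitution. Locally, $H(\Delta)$ is given by $z\in Y$, $q_\Delta(z,0)=1$, $r\ge0$, and its metric is $-q_\Delta(dy,dt)=dr^2-\cosh^2r\cdot q_\Delta(dz,0)$.
\end{proof}

\subsection{The example, continued}
In Section \ref{sec:Exl} take $\cK=(B)$, so that $3\Phi$ is the surface area. For small $s,t\ge0$ it equals
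\[
2(\alpha\beta+\beta\gamma+\gamma\alpha)-(2-\sqrt2)\gamma s-s^2-\tfrac32(3-\sqrt3)\,t^2.
\]
Because of the term $\gamma s$, truncating the edge does not subtract a multiple of $s^2$, and this pair of circuits is outside the scope of \cite[Theorem 3.1]{FI17}. Still, $t$ occurs in no mixed term, and the facets $s=0$ and $t=0$ are orthogonal.

\appendix
\section{The signature of the quadratic forms}
\label{sec:App}
\subsection{Formulas for mixed volumes}
Denote by $h_L$ the support function of a convex body $L$, and by $L^u$ its face with outer normal $u$. We use the following basic facts from \cite[Chapters 1, 2, 4 and Section 5.1]{Sch14}.
\begin{enumerate}
\item[(F1)] Mixed volumes are continuous, and positive on $d$-dimensional bodies. They extend multilinearly to the space $\cS$ of differences of support functions, which is dense in $C(\Sph^{d-1})$.
\item[(F2)] We have $\vol(\psi,L,\cK)=\frac1d\int\psi\,dS(L,\cK)$ for $\psi\in\cS$, where the mixed area measure $S(L,\cK)$ is linear in $h_L$. If all the bodies are polytopes, it is finitely supported, and its mass at $u$ is the $(d-1)$-dimensional mixed volume $\vol(L^u,K_1^u,\ldots,K_{d-2}^u)$.
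\item[(F3)] For a polytope $P$, the measure $(d-1)S(P,B,\ldots,B)$ is the sum, over the edges of $P$, of the edge length times the $(d-2)$-dimensional Hausdorff measure on the set of outer unit normals at that edge.
\item[(F4)] Any finitely many convex bodies can be approximated simultaneously by simple $d$-polytopes with a common normal fan \cite[Theorem 2.4.15]{Sch14}.
\end{enumerate}

A vector $h$ in the span of $T(\Delta)$ corresponds to a function $\varphi=h_P-h_{P'}$, where $P$ and $P'$ have normal fan $\Delta$. This function is linear on the cones of $\Delta$, and
\[
\varphi(v_i)=h_i,\qquad q_\Delta(h)=\vol(\varphi,\varphi,\cK).
\]
The edge lengths, extended linearly in $h$, are the jumps of the gradient of $\varphi$ across the $(d-1)$-cones of $\Delta$. If they all vanish, then $\varphi$ is linear, that is, $h\in\im V$.

\subsection{Polytopes with a common fan}
The next lemma is due to Alexandrov \cite{Ale37}. We follow the method of \cite{SvH19} and keep track of the kernel.

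\begin{lem}
\label{lem:Alex}
If $\Delta$ is simplicial and is the normal fan of every $K_i$, then $q_\Delta$ is Lorentzian.
\end{lem}
\begin{proof}
We use induction on $d$. For $d=2$ we have $2q_\Delta(h)=\int_0^{2\pi}(\varphi^2-\varphi'^2)$. By Fourier expansion, this is negative if $\varphi$ has mean zero and is not linear. As $q_\Delta$ is positive on $T(\Delta)$, it is Lorentzian.

Let $d\ge3$, and view $q_\Delta$ as a symmetric bilinear form $q$ on $\R^n$. After a translation, $K_1=P(k)$ with all $k_i>0$. If $P(x)$ has fan $\Delta$, then the facet $F_i(x)$, projected to $v_i^\perp$, has support numbers
\[
x_{ij}=(x_j-x_i\cos\theta_{ij})/\sin\theta_{ij},
\]
where $j$ runs over the adjacent facets and $\theta_{ij}$ is the angle between $v_i$ and $v_j$. Hence
\[
q_i(x,x'):=\tfrac1d\vol\bigl(F_i(x),F_i(x'),K_2^{v_i},\ldots,K_{d-2}^{v_i}\bigr)
\]
extends to a bilinear form on $\R^n$. By (F2) and the symmetry of mixed volumes,
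\[
q(x,x')=\sum_ik_i\,q_i(x,x')=\sum_ix'_i\,q_i(x,k).
\]
Define an operator and a scalar product by
\[
(Ax)_i:=k_i\frac{q_i(x,k)}{q_i(k,k)},\qquad (x,x'):=\sum_i\frac{q_i(k,k)}{k_i}\,x_ix'_i.
\]
Then $q(x,x')=(Ax,x')$, so $A$ is self-adjoint, and $Ak=k$. By (F2) in $v_i^\perp$, the number $q_i(x,k)$ is a combination of the $x_{ij}$ with positive coefficients. Thus an off-diagonal entry of $A$ is positive for adjacent facets and zero otherwise. The adjacency graph is connected, so the Perron--Frobenius theorem, applied to $A$ plus a large multiple of the identity, shows that $1$ is the largest eigenvalue of $A$ and is simple.

The induction hypothesis gives $q_i(x,k)^2\ge q_i(x,x)\,q_i(k,k)$, and hence
\[
(Ax,Ax)=\sum_ik_i\frac{q_i(x,k)^2}{q_i(k,k)}\ge\sum_ik_i\,q_i(x,x)=(Ax,x).
\]
So every eigenvalue satisfies $\lambda^2\ge\lambda$, and all eigenvalues other than $1$ are non-positive.

Finally, let $Ax=0$. Then $q_i(x,k)=0$, so $q_i(x,x)\le0$ for all $i$, and $\sum k_iq_i(x,x)=0$ forces $q_i(x,x)=0$. By the induction hypothesis, each vector $(x_{ij})_j$ represents a translation. Every edge lies in a facet, so all edge lengths vanish at $x$, and $x\in\im V$.
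\end{proof}

\subsection{Proof of Theorem \ref{thm:Signature}}
Put $b(\varphi,\psi):=\vol(\varphi,\psi,\cK)$ on $\cS$, and fix a polytope $P$ with normal fan $\Delta$. Then $b(h_P,h_P)>0$, and
\[
b(\varphi,h_P)^2\ge b(\varphi,\varphi)\,b(h_P,h_P)\quad\text{for all }\varphi=h_L-h_{L'}\in\cS.
\]
Indeed, this follows from Lemma \ref{lem:Alex} if $L$, $L'$, $P$ and the $K_i$ are simple polytopes with a common fan, and then in general from (F4). Thus $b$ is negative semidefinite on the orthogonal complement $h_P^\perp$, and $q_\Delta$ has positive index $1$.

Now let $\varphi$ correspond to a vector $h\in\ker q_\Delta$. Then $\varphi\in h_P^\perp$ and $b(\varphi,\varphi)=0$. By the Cauchy--Schwarz inequality, $\varphi$ is orthogonal to $h_P^\perp$, and hence to all of $\cS$. By (F1) and (F2), this means that
\begin{equation}
\label{eqn:Ker}
S(\varphi,\cK)=0.
\end{equation}
We have to deduce that $h\in\im V$.

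(a) By (F3), equation \eqref{eqn:Ker} says that all edge lengths vanish at $h$, as required. This case includes $d=2$, so below $d\ge3$.

(b) Let $\tau$ be a $2$-cone of $\Delta_0$, let $u$ be an interior point of the arc $\tau\cap\Sph^{d-1}$, and let $\pm w$ be the unit tangents to this arc at $u$. The faces $K_i^u$ are $(d-2)$-dimensional and parallel to $\tau^\perp$. By (F2), applied in $\R^d$ and then in $u^\perp$, for every polytope $L$ the mass of $S(L,\cK)$ at $u$ is a fixed positive multiple of $h_{L^u}(w)+h_{L^u}(-w)$. This is the sum of the one-sided derivatives of $h_L$ at $u$ in the directions $\pm w$. So \eqref{eqn:Ker} shows that the piecewise linear function $\varphi|_\tau$ has no break at any $u$, and is therefore linear.

Let $\varphi_0$ be the function that is linear on the cones of $\Delta_0$ and agrees with $\varphi$ on its rays. By the previous paragraph, $\varphi_0=\varphi$ on all $2$-cones of $\Delta_0$, so $\varphi_0(v_i)=h_i$ for all $i$. If $L$ has normal fan $\Delta_0$, then $S(L,\cK)$ is concentrated on the rays of $\Delta_0$, whence $b(\varphi_0,h_L)=b(\varphi,h_L)=0$. By Lemma \ref{lem:Alex}, applied to $\Delta_0$, the function $\varphi_0$ is linear. Thus $h\in\im V$.

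(c) By (F2), for $d=3$ the form $q_\Delta$ depends on $K_1$ only through the numbers $h_{K_1}(v_i)$. As in \cite{FI17}, truncate all vertices of $K_1$ slightly. This makes it simple, keeps every $v_i$ as a facet normal, and does not change these numbers. Now (b) applies. \qed

\end{document}
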